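# Unconditional convergence for the Hartree–Fock equations, and when optimal damping converges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Levitt proved that, in a finite basis and with a basis-dependent step, a gradient algorithm converges to a solution of the Hartree–Fock equations. We prove convergence of the gradient and level-shifting algorithms on the whole space below the ionization threshold, with parameters independent of any basis. We then give a relaxation step that makes convergence unconditional. For every neutral or positively charged molecule and every initial guess, the iterates converge to an Aufbau solution with a positive gap. Finally, we show that the optimal damping algorithm converges unless its gap tends to zero, and that it can fail to converge for two electrons in twelve basis functions.

## 1. Previous results

An iteration is *uniformly well posed* (UWP) if the gap between the $N$-th and $(N+1)$-th levels of its Fock operators stays bounded away from zero.

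- Cancès and Le Bris [5, 6] analysed the Roothaan and level-shifting algorithms and introduced the optimal damping algorithm (ODA). Their results concern subsequences and the vanishing of differences of iterates.
- Levitt [14] proved convergence of the whole sequence **in a finite basis** for the gradient and level-shifting algorithms. His admissible gradient step tends to zero as the basis grows, and the limits need not satisfy the Aufbau principle. Under UWP he also proved that the even and the odd Roothaan iterates converge. He left open the infinite-dimensional case, and the convergence of ODA and its extension EDIIS [13].
- Ashida [2] extended the Roothaan result to infinite dimension. He assumes UWP and a decay condition on the initial orbitals. The even and odd limits may differ.
- Cancès, Kemlin and Levitt [7] obtained local rates in finite dimension near nondegenerate minimizers. Griesemer and Hantsch [12] treated closed-shell atoms with large nuclear charge. Dinvay [9] developed and tested $H^1$-gradient methods on the whole space.
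- Chen and Kelley [8] proved convergence of EDIIS for contractive fixed-point maps. Ayral et al. [3] proved convergence of ODA for a concave matrix problem in which it coincides with the Roothaan algorithm.

To my knowledge, no Hartree–Fock algorithm was known to converge on the whole space from every initial guess, and Levitt's question on ODA and EDIIS was open.

## 2. Setting and new results

As in [14], we use real spinless orbitals. The one-electron space $\mathcal H$ is either $L^2(\mathbb R^3)$ (the *continuum case*) or a subspace of $H^1(\mathbb R^3)$ of finite dimension $>N$ (the *Galerkin case*). Put $\mathcal V=\mathcal H\cap H^1$. Operators on $\mathcal H$ are defined by their quadratic forms on $\mathcal V$. The symbol $\|\cdot\|$ denotes the $L^2$ or operator norm, and $(u\otimes v)f=\langle v,f\rangle u$.

Define $\Lambda\ge1$ by $\|\Lambda u\|=\|u\|_{H^1}$. We use the energy norm $\|X\|_*=\operatorname{Tr}|\Lambda X\Lambda|$ and the sets
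$$\mathcal K=\{D: 0\le D\le1,\ \operatorname{Tr}D=N,\ \|D\|_*<\infty\},\qquad \mathcal P=\{D\in\mathcal K: D^2=D\}.$$
Let $V=-\sum_j Z_j|x-x_j|^{-1}$ with $Z_j>0$, and put $Z=\sum_j Z_j$ and $R_0=\max_j|x_j|$. With $\rho_X(x)=X(x,x)$, set
$$h=-\tfrac12\Delta+V,\qquad G(X)=\rho_X*\frac1{|x|}-\frac{X(x,y)}{|x-y|},\qquad Q(X)=\operatorname{Tr}G(X)X,$$
$$F(D)=h+G(D),\qquad E(D)=\operatorname{Tr}hD+\tfrac12Q(D).$$
Let $\varepsilon_j(A)$ be the min-max values of an operator $A$. The gap at $D$ is $\gamma(D)=\varepsilon_{N+1}(F(D))-\varepsilon_N(F(D))$. For $P\in\mathcal P$ define the residual and the highest occupied level:
$$r(P)=\sup\{\langle v,F(P)u\rangle: u\in\operatorname{Ran}P,\ v\in\mathcal V\cap\ker P,\ \|u\|=\|v\|_{H^1}=1\},$$
$$\omega(P)=\max\{\langle u,F(P)u\rangle: u\in\operatorname{Ran}P,\ \|u\|=1\}.$$
We call $P$ a *solution* if $r(P)=0$, that is, if its range is spanned by eigenfunctions of $F(P)$. It is an *Aufbau solution* if these belong to the $N$ lowest levels.

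We say that $(D_k)$ **converges regularly** if $\sum_k\|D_{k+1}-D_k\|_*<\infty$, the limit $P_*$ is a solution, and
$$\|D_k-P_*\|_*\le\begin{cases}Ce^{-ck}&\text{if }\theta=1/2,\\ Ck^{-\theta/(1-2\theta)}&\text{if }\theta<1/2.\end{cases}$$
Here $\theta$ is the Łojasiewicz exponent at $P_*$ (Lemma 6). No nondegeneracy is assumed.

### Gradient and level-shifting algorithms

Given $D=\sum_i\varphi_i\otimes\varphi_i\in\mathcal P$, define $y_i\in\mathcal V\cap\ker D$ by
$$\langle y_i,v\rangle_{H^1}=-\langle v,F(D)\varphi_i\rangle\qquad\text{for all }v\in\mathcal V\cap\ker D.$$
The *gradient step* is $D\mapsto e^{t\Omega}De^{-t\Omega}$, where $\Omega=\sum_i(y_i\otimes\varphi_i-\varphi_i\otimes y_i)$. This is Levitt's step with the $L^2$ metric replaced by the $H^1$ metric.

The *level-shifting step* maps $D$ to the projector on the $N$ lowest levels of $F(D)-bD$.

Let $I_{N-1}$ be the infimum of $E$ over projectors of rank $N-1$.

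**Theorem 1.** *For each $E_0$ there are $t_0,b_0>0$, depending only on $N,Z,E_0$, with the following property. Let $D_0\in\mathcal P$ with $E(D_0)\le E_0$. Iterate either the gradient step with $0<t\le t_0$ or the level-shifting step with $b\ge b_0$.*

*Then $E(D_k)$ is nonincreasing and $\sum_k r(D_k)^2\le C$, where $C$ depends only on $N,Z,E_0$ and $t$ or $b$. In the Galerkin case, $(D_k)$ converges regularly. In the continuum case, it converges regularly if $\liminf\omega(D_k)<0$, and in particular if $E(D_k)<I_{N-1}$ for some $k$.*

### Unconditional convergence

Fix $\lambda\in(0,1)$. A **sweep** from $D\in\mathcal P$ is defined as follows. Choose an orthonormal basis $\varphi_1,\dots,\varphi_N$ of $\operatorname{Ran}D$ with $\langle\varphi_1,F(D)\varphi_1\rangle=\omega(D)$. For $i=1,\dots,N$ in turn, form with the current orbitals
$$\Pi=\sum_{j\ne i}\varphi_j\otimes\varphi_j,\qquad H=F(\Pi+\lambda\,\varphi_i\otimes\varphi_i),$$
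and replace $\varphi_i$ by any minimizer of $\langle u,Hu\rangle$ among unit vectors $u\in\mathcal V\cap\ker\Pi$.

A sweep thus consists of $N$ linear ground-state problems. For $\lambda=1/2$, $H$ is the transition operator used to compute ionization energies [11].

**Theorem 2 (main theorem).** *Let $\sigma>0$. In the continuum case assume $Z>N-1+\lambda$. Then sweeps are always defined. Let $D_0\in\mathcal P$ be arbitrary. Let $S_k$ result from a sweep from $D_k$, and let $D_{k+1}\in\mathcal P$ satisfy*
$$E(D_{k+1})+\sigma\|D_{k+1}-S_k\|_*^2\le E(S_k),\tag{1}$$
*for instance $D_{k+1}=S_k$. Then $(D_k)$ converges regularly to an Aufbau solution $P_*$. Moreover $\gamma(P_*)\ge\gamma_0$, where $\gamma_0>0$ does not depend on $D_0$.*

A suitable $\lambda$ exists whenever $Z>N-1$, which is the full range of the Lieb–Simon existence theorem [15]. For $Z\ge N$ one can take $\lambda=1/2$.

The steps of Theorem 1 satisfy (1) for small $\sigma$, by (12) and (13) below. So the gradient algorithm, alternated with sweeps, converges from every initial guess to an Aufbau solution. Any other acceleration may be used whenever it passes the test (1).

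### Optimal damping

Given $D_k\in\mathcal K$, ODA chooses $P_k\in\mathcal P$ minimizing $\operatorname{Tr}F(D_k)P$. It then takes for $D_{k+1}$ a minimizer of $E$ on the segment $[D_k,P_k]$.

EDIIS instead minimizes $E$ on $\mathcal A_{k+1}=\operatorname{conv}(\mathcal B_k\cup\{P_k\})$. Here $\mathcal A_0=\{D_0\}$, and $\mathcal B_k$ is a compact convex set with $D_k\in\mathcal B_k\subset\mathcal A_k$. This covers full memory ($\mathcal B_k=\mathcal A_k$) and truncated memory that keeps the current iterate.

In both algorithms, $D_{k+1}=D_k$ if $\operatorname{Tr}F(D_k)(D_k-P_k)=0$.

**Theorem 3.** *In the continuum or Galerkin case, let $(D_k)_{k\ge0}$ be either*

*(a) an ODA sequence with $\limsup\gamma(D_k)>0$, or*

*(b) an EDIIS sequence with $\liminf\gamma(D_k)>0$.*

*Then $(D_k)$ converges regularly to an Aufbau solution with a positive gap.*

Hypothesis (a) asks less than UWP. It cannot be dropped, even if the gap is positive at every step.

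**Theorem 4.** *Let $N=2$, with any nuclei. There are a 12-dimensional space $\mathcal H\subset C_c^\infty(\mathbb R^3)$ and $D_0\in\mathcal P$ such that the ODA sequence is uniquely defined, satisfies $\gamma(D_k)>0$ for all $k$, and does not converge. None of its cluster points is a projector.*

ODA is the Frank–Wolfe method with exact line search. Nonconvergent Frank–Wolfe sequences are known for specially constructed smooth convex objectives [17]. Here the objective is the Coulomb Hartree–Fock energy itself.

**Scope.** The limits in Theorems 1–3 need not be global minimizers, and, as in [14], the exponent $\theta$ is not explicit. The basis in Theorem 4 is built for the purpose. Theorem 2 uses the exact cancellation of self-interaction, so it is not claimed for restricted Hartree–Fock or Kohn–Sham models.

## 3. Preliminaries

### Elementary estimates

Write $\mathcal D(\rho)=\iint\rho(x)\rho(y)|x-y|^{-1}\ge0$, so that $Q(X)=\mathcal D(\rho_X)-\iint X(x,y)^2|x-y|^{-1}$. Put
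$$W(u,v)=\langle v,G(u\otimes u)v\rangle=\frac12\iint\frac{(u(x)v(y)-v(x)u(y))^2}{|x-y|}.$$
Hardy's inequality $\||x-y|^{-1}u\|\le2\|\nabla u\|$ gives
$$0\le W(u,v)\le2\|u\|\|\nabla u\|\|v\|^2,\qquad \mathcal D(uv)\le2\|uv\|_{L^1}\|\nabla u\|\|v\|.\tag{2}$$
Diagonalizing $\Lambda X\Lambda$, we deduce $\|G(X)\|\le\|X\|_*$ and $|Q(X)|\le\|X\|_*^2$. For $D\ge0$ we also get
$$F(D)\ge h\ge\tfrac14\Lambda^2-c_Z,\qquad c_Z=4Z^2+\tfrac14.\tag{3}$$
Hence, on $\{D\in\mathcal K:E(D)\le E_0\}$,
$$\|D\|_*\le C,\qquad|\langle v,F(D)u\rangle|\le C\|u\|_{H^1}\|v\|_{H^1},\tag{4}$$
with $C=C(N,Z,E_0)$. We shall often use $\|Xu\|_{H^1}\le\|X\|_*\|u\|$ and
$$E(D+X)=E(D)+\operatorname{Tr}F(D)X+\tfrac12Q(X).\tag{5}$$
The absence of self-interaction is expressed by
$$G(u\otimes u)u=0,\qquad E(\Pi+u\otimes u)=E(\Pi)+\langle u,F(\Pi)u\rangle.\tag{6}$$
Finally, if $u_n\rightharpoonup0$ in $H^1$ and $v\in H^1$, then
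$$\int|V|u_n^2\to0,\qquad\|u_nv\|_{L^1}\to0,\qquad\iint\frac{u_n(x)^2v(y)^2}{|x-y|}\to0.\tag{7}$$
This follows from Rellich's theorem and Hardy's inequality, with dominated convergence in $y$ for the last limit.

Call a solution $P$ *bound* if $\omega(P)<0$ or if we are in the Galerkin case.

### Compactness

The following argument goes back to Lions [16].

**Lemma 5.** *Let $P_n\in\mathcal P$ be bounded in $\|\cdot\|_*$, with $r(P_n)\to0$. In the continuum case assume $\limsup\omega(P_n)<0$. Then a subsequence converges in $\|\cdot\|_*$ to a bound solution.*

*Proof.* Only the continuum case needs an argument. Put $F_n=F(P_n)$. Diagonalize its form on $\operatorname{Ran}P_n$, with orthonormal eigenvectors $\varphi_i^n$ and eigenvalues $\mu_i^n$. Then $(F_n-\mu_i^n)\varphi_i^n\to0$ in $H^{-1}$. Along a subsequence, $\varphi_i^n\rightharpoonup\varphi_i$ in $H^1$ and $\mu_i^n\to\mu_i<0$.

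Fix $i$ and put $u_n=\varphi_i^n-\varphi_i$. The direct part of $\langle u_n,G(P_n)\varphi_i\rangle$ is bounded by $C\|u_n\varphi_i\|_{L^1}$. By Cauchy–Schwarz, the exchange part is bounded by $C(\iint u_n(x)^2\varphi_i(y)^2|x-y|^{-1})^{1/2}$. So (7) and weak convergence give $\langle u_n,(F_n-\mu_i^n)\varphi_i\rangle\to0$. Using $F_n\ge h$ and (7) again,
$$o(1)=\langle u_n,(F_n-\mu_i^n)u_n\rangle\ge\tfrac12\|\nabla u_n\|^2+|\mu_i|\|u_n\|^2+o(1).$$
Thus $\varphi_i^n\to\varphi_i$ in $H^1$, and the equations pass to the limit. ∎

### The Łojasiewicz inequality

We use the Łojasiewicz–Simon theorem in the following form [10, Theorem 1]. Let $f$ be real analytic near a critical point $0$ in a Hilbert space, with a Hessian that is Fredholm of index zero. Then $|f(Y)-f(0)|^{1-\theta}\le C\|f'(Y)\|$ near $0$, for some $\theta\in(0,1/2]$.

Ashida [2] used the same Fredholm structure for the Roothaan functional.

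**Lemma 6.** *Let $P_*$ be a bound solution. There is $\theta\in(0,1/2]$ such that $|E(P)-E(P_*)|^{1-\theta}\le Cr(P)$ for all $P\in\mathcal P$ near $P_*$.*

*Proof.* Let $\Phi_*=(\varphi_i)$ be an orthonormal basis of $\operatorname{Ran}P_*$ with $F(P_*)\varphi_i=\mu_i\varphi_i$. For $Y=(y_i)\in(\mathcal V\cap\ker P_*)^N$, with the $H^1$ norm, define the orthonormal family
$$\Phi(Y)=(\Phi_*+Y)(I+Y^TY)^{-1/2},$$
where $Y^TY$ is the $L^2$ Gram matrix. Let $P(Y)$ be the associated projector. Every $P$ near $P_*$ equals $P(Y)$ for the small vector $Y=(1-P_*)P\Phi_*(\Phi_*^TP\Phi_*)^{-1}$.

The energy is a continuous polynomial in the orbitals, so $f(Y)=E(P(Y))$ is analytic. With $X_Y=\sum_i(y_i\otimes\varphi_i+\varphi_i\otimes y_i)$, formula (5) gives
$$f(Y)-f(0)=\sum_i\Big(\tfrac12\|\nabla y_i\|^2-\mu_i\|y_i\|^2\Big)+\Big[\sum_i\langle y_i,Vy_i\rangle+\tfrac12Q(X_Y)\Big]+O(\|Y\|_{H^1}^3).$$
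In the continuum case the first sum is coercive, since $\mu_i<0$. By (2) and (7), the bracket tends to zero along weakly null sequences, so it defines a compact operator. The Hessian is therefore Fredholm of index zero, as it trivially is in the Galerkin case.

It remains to show $\|f'(Y)\|\le Cr(P(Y))$. A directional derivative of $f$ equals $2\sum_i\langle\dot\Phi_i,F(P(Y))\Phi_i\rangle$. The matrix $\langle\dot\Phi_i,\Phi_j\rangle$ is antisymmetric, so the components of the $\dot\Phi_i$ in $\operatorname{Ran}P(Y)$ contribute zero. The rest is at most $Cr(P(Y))\|\dot Y\|_{H^1}$. ∎

### A convergence criterion

For any sequence with nonincreasing energy, put
$$\delta_k=\big(E(D_k)-E(D_{k+1})\big)^{1/2}.$$
By (3), $\sum_k\delta_k^2\le E(D_0)+Nc_Z$, so $\delta_k\to0$.

The next lemma adapts the usual trapping argument [1, 14]. The inequality is applied at an auxiliary projector $P_k$, so $D_k$ need not lie in $\mathcal P$. This removes the obstacle to treating ODA noted in [14].

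**Lemma 7.** *Let $D_k\in\mathcal K$ have nonincreasing energy and a subsequence converging to a bound solution $P_*$. Suppose that, for all large $k$ with $D_k$ in a fixed neighbourhood of $P_*$, there is $P_k\in\mathcal P$ such that*
$$\|P_k-D_k\|_*+r(P_k)\le C\delta_k,\qquad E(D_k)\le E(P_k)+C\delta_k^2,\tag{8}$$
$$\|D_{k+1}-D_k\|_*\le C(\delta_k+\delta_{k+1}).\tag{9}$$
*Then $(D_k)$ converges regularly to $P_*$.*

*Proof.* The numbers $e_k=E(D_k)-E(P_*)$ decrease to $0$. Let $k$ be large and let $D_k$ lie in a sufficiently small ball $U$ about $P_*$. Lemma 6 and (8) give $e_k\le C\delta_k^{1/(1-\theta)}+C\delta_k^2$, hence
$$e_k^{1-\theta}\le C\delta_k.\tag{10}$$
By concavity, $e_k^\theta-e_{k+1}^\theta\ge\theta e_k^{\theta-1}\delta_k^2$. Therefore $\delta_k\le C(e_k^\theta-e_{k+1}^\theta)$, which also holds when $e_k=0$.

Suppose $m$ is large and $D_m,\dots,D_n\in U$. Since $\delta_{n+1}\le e_m^{1/2}\le e_m^\theta$, (9) gives
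$$\sum_{k=m}^n\|D_{k+1}-D_k\|_*\le Ce_m^\theta.$$
Choose $m$ such that $\|D_m-P_*\|_*+Ce_m^\theta$ is less than the radius of $U$. By induction the sequence then stays in $U$. It has finite length, converges to $P_*$, and satisfies $\|D_k-P_*\|_*\le Ce_k^\theta$ for $k\ge m$.

By (10), $e_k-e_{k+1}\ge ce_k^{2-2\theta}$. For $\theta=1/2$ this is geometric decay. For $\theta<1/2$, convexity gives $e_{k+1}^{2\theta-1}-e_k^{2\theta-1}\ge c(1-2\theta)$ as long as $e_{k+1}>0$. Hence $e_k\le Ck^{-1/(1-2\theta)}$. ∎

### A gap estimate in the energy norm

**Lemma 8.** *Let $A=h+B$ with $B$ symmetric, $\|B\|\le M$, and $\varepsilon_{N+1}(A)-\varepsilon_N(A)\ge\gamma>0$. Let $P$ be the projector on the $N$ lowest levels of $A$. If $D\in\mathcal K$ and $\|D\|_*\le M$, then*
$$\|D-P\|_*^2\le C\operatorname{Tr}A(D-P),\qquad C=C(N,Z,M,\gamma).\tag{11}$$

*Proof.* Write $P=\sum_i\psi_i\otimes\psi_i$ with eigenvectors $\psi_i$, and put $P^\perp=1-P$. Then
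$$D-P=X_+-X_-+\sum_i(y_i\otimes\psi_i+\psi_i\otimes y_i),$$
where $X_+=P^\perp DP^\perp\ge0$, $X_-=P(1-D)P\ge0$ and $y_i=P^\perp D\psi_i$. With $\mu=\varepsilon_N(A)+\gamma/2$,
$$g:=\operatorname{Tr}A(D-P)=\operatorname{Tr}|A-\mu|(X_++X_-)\ge0.$$
In particular $\operatorname{Tr}AP\le\operatorname{Tr}AD\le C$. By (3), the quantities $\|P\|_*$, $|\mu|$ and $g$ are bounded.

We have both $|A-\mu|\ge\gamma/2$ and $|A-\mu|\ge A-\mu\ge\frac14\Lambda^2-C$. Hence $|A-\mu|\ge c\Lambda^2$, and so $\|X_+\|_*+\|X_-\|_*\le Cg$.

Moreover $\sum_iy_i\otimes y_i=P^\perp DPDP^\perp\le X_+$, so $\sum_i\|y_i\|_{H^1}^2\le Cg$. Altogether, $\|D-P\|_*\le C(g+\sqrt g)\le C\sqrt g$. ∎

## 4. Proof of Theorem 1

In this section, constants depend only on $N,Z,E_0$ unless a subscript shows otherwise. We analyse one step from $D=D_k$, assuming $E(D)\le E_0$. The step will not increase the energy, so this assumption propagates.

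**Gradient step.** Put $s^2=\sum_i\|y_i\|_{H^1}^2$. The definition of $y_i$ and (4) give $r(D)\le s\le C$ and $\|\Omega u\|_{H^1}\le Cs\|u\|$.

Since $e^{t\Omega}$ is orthogonal in $L^2$, the curve $D(t)=e^{t\Omega}De^{-t\Omega}$ satisfies $\|D'(t)\|_*\le Cs$ and $\|D''(t)\|_*\le Cs^2$ on $[0,1]$. Also $\Omega\varphi_i=y_i$. Therefore
$$\frac{d}{dt}E(D(t))\Big|_{t=0}=-2s^2,\qquad\frac{d^2}{dt^2}E(D(t))=\operatorname{Tr}F(D(t))D''(t)+Q(D'(t))\le Cs^2.$$
For $t\le t_0$ with $t_0$ small, the energy decreases by at least $ts^2$. Thus
$$\|D_{k+1}-D_k\|_*+r(D_k)\le C_t\delta_k.\tag{12}$$

**Level-shifting step.** Choose $C_0$ with $\omega(D)\le C_0$ and $F(D)\ge-C_0$, and put $A=F(D)-bD$. Testing on $\operatorname{Ran}D$ and $\ker D$ gives $\varepsilon_N(A)\le C_0-b$ and $\varepsilon_{N+1}(A)\ge-C_0$. For $b\ge2C_0+1$ the gap is at least $1$, so $P=D_{k+1}$ is well defined.

Put $X=P-D$ and $g=-\operatorname{Tr}AX\ge0$. Since $\operatorname{Tr}DX=-\frac12\operatorname{Tr}X^2$,
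$$\operatorname{Tr}F(D)X=-g-\tfrac b2\operatorname{Tr}X^2\le0.$$
By (3), $\|P\|_*\le C$, independently of $b$.

Let $(\psi_i)$ and $(\varphi_i)$ be orthonormal bases of the ranges of $P$ and $D$. The identity $X=PX+XD$ gives $\rho_X=\sum_i(\psi_i\,X\psi_i+\varphi_i\,X\varphi_i)$. By (2),
$$Q(X)\le\mathcal D(\rho_X)\le C_1\operatorname{Tr}X^2.$$
For $b\ge b_0=\max(2C_0+1,C_1)$, formula (5) gives $E(D)-E(P)\ge g$. Since $P$ commutes with $A$, we also have $r(P)\le\|F(P)-bP-A\|\le(1+b)\|X\|_*$. Lemma 8 yields
$$\|D_{k+1}-D_k\|_*+r(D_{k+1})\le C_b\delta_k.\tag{13}$$

**Conclusion.** Summing the squares of (12) or (13) bounds $\sum_k r(D_k)^2$. Under the stated hypotheses, Lemma 5 gives a subsequence converging to a bound solution. Lemma 7 applies with $P_k=D_k$ in the first case and $P_k=D_{k+1}$ in the second.

Finally, (6) gives $\omega(D)\le E(D)-I_{N-1}$. So $E(D_k)<I_{N-1}$ for one $k$ implies $\liminf\omega(D_k)<0$. ∎

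## 5. Proof of Theorem 2

Bach, Lieb, Loss and Solovej [4] used the strict positivity of $W$ to show that Hartree–Fock minimizers have a gap. We use a quantitative form of this positivity at every step, in place of a gap hypothesis.

**Lemma 9.** *Let $u,v\in H^1$ be $L^2$-orthonormal. Suppose $\langle f,hf\rangle\le-\kappa\|f\|^2$ on their span, where $\kappa>0$. Then*
$$W(u,v)\ge w(\kappa):=\frac{\kappa^2}{32Z^4(R_0+2Z/\kappa)}.$$

*Proof.* Let $B$ be the ball of radius $R_0+2Z/\kappa$ about the origin. Outside $B$ we have $|V|\le\kappa/2$. For a unit vector $f$ in the span, Hardy's inequality gives
$$\tfrac12\|\nabla f\|^2+\tfrac\kappa2\le\int_B|V|f^2\le2Z\|\nabla f\|\|f\|_{L^2(B)}\le\tfrac12\|\nabla f\|^2+2Z^2\|f\|_{L^2(B)}^2.$$
So the Gram matrix $M$ of $u,v$ in $L^2(B)$ satisfies $M\ge\kappa/(4Z^2)$. Restricting the integral defining $W$ to $B\times B$ gives $W(u,v)\ge\det M/\operatorname{diam}B$. ∎

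**Step 1: sweeps are defined.** Consider one replacement. Let $\mu$ be the infimum of $\langle u,Hu\rangle$ over unit vectors in $\mathcal V\cap\ker\Pi$. In the Galerkin case it is attained.

In the continuum case, let $u$ be radial and supported in $|x|>R_0$. The operator $\Pi+\lambda\varphi_i\otimes\varphi_i$ has trace $N-1+\lambda$. Dropping the exchange term and using Newton's theorem, as in [15, 16], we get
$$\langle u,Hu\rangle\le\tfrac12\|\nabla u\|^2-(Z-N+1-\lambda)\int\frac{u^2}{|x|}.$$
Take an $N$-dimensional space of smooth radial functions supported in $1<|x|<2$, and dilate it by a large factor $L$. On the dilated space the right side is at most $(CL^{-2}-cL^{-1})\|u\|^2$. This space contains a unit vector of $\ker\Pi$. Hence
$$\mu\le-\eta,\qquad\eta=\eta(N,Z,R_0,\lambda)>0.\tag{14}$$
The min-max values of $H$ restricted to $\ker\Pi$ dominate those of $h$, which tend to $0$. So $\mu$ lies below the essential spectrum of the restriction and is attained.

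In the continuum case set $w_0=w(\eta/2)$. In the Galerkin case set $\eta=1$, and let $w_0$ be the minimum of $W$ over orthonormal pairs in $\mathcal H$, which is positive by compactness.

**Step 2: the energy decrease controls each replacement.** Suppose $\varphi$ is replaced by $\psi$. Put $a=\langle\varphi,(H-\mu)\varphi\rangle\ge0$. Since $H=F(\Pi)+\lambda G(\varphi\otimes\varphi)$, (6) shows that the energy decreases by exactly
$$d=a+\lambda W(\varphi,\psi)\ge0.\tag{15}$$
Thus all intermediate projectors have energy at most $E(D_0)$ and satisfy (4).

Write $\varphi=\alpha\psi+\chi$ with $\chi\perp\psi$. We may assume $\alpha\ge0$, since the sign of $\psi$ affects no projector. The form $H-\mu$ is nonnegative on $\mathcal V\cap\ker\Pi$ and has $\psi$ in its kernel. Therefore
$$a=\langle\chi,(H-\mu)\chi\rangle,\qquad W(\varphi,\psi)=W(\chi,\psi).$$
We claim that
$$d\ge\min(\eta/2,\lambda w_0)\|\chi\|^2.\tag{16}$$
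This is clear in the Galerkin case, and also if $a\ge\frac\eta2\|\chi\|^2$. In the remaining case, (14) gives $h\le H\le\mu+\eta/2\le-\eta/2$ on the span of $\chi$ and $\psi$. Lemma 9 then gives $W(\chi,\psi)\ge w_0\|\chi\|^2$, which proves (16).

By (3), (16) and $\mu\le\langle\varphi,H\varphi\rangle\le C$,
$$\tfrac14\|\chi\|_{H^1}^2\le a+(\mu+c_Z)\|\chi\|^2\le Cd.$$
Since $1-\alpha\le\|\chi\|$, it follows that $\|\varphi-\psi\|_{H^1}\le C\sqrt d$.

Let $D^{(i)}$ be the projector just before the $i$-th replacement in the sweep from $D_k$. Each decrease $d$ is at most $\delta_k^2$. Together with (1), this gives
$$\|D^{(i)}-D_k\|_*+\|D_{k+1}-D_k\|_*\le C\delta_k.\tag{17}$$

**Step 3: the residual.** Let $v\in\mathcal V\cap\ker D_k$ with $\|v\|_{H^1}=1$, and put $v'=(1-D^{(i)})v$. By (17),
$$\|v-v'\|_{H^1}=\|(D^{(i)}-D_k)v\|_{H^1}\le C\delta_k.$$
Just before the $i$-th replacement, $\varphi_i$ is still the $i$-th orbital of $D_k$, and $F(D^{(i)})\varphi_i=H\varphi_i$ by (6). Also $v'\in\ker\Pi$ and $v'\perp\varphi_i$. Hence
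$$\langle v,F(D_k)\varphi_i\rangle=\langle v',(H-\mu)\varphi_i\rangle+O(\delta_k).$$
Cauchy–Schwarz for the nonnegative form $H-\mu$ bounds the first term by $C\sqrt a\le C\delta_k$. So
$$r(D_k)\le C\delta_k.\tag{18}$$

**Step 4: convergence.** Let $\varphi^k$ be the first orbital of the sweep from $D_k$, and let $H_k,\mu_k$ be the data of its replacement. By (6), $\langle\varphi^k,H_k\varphi^k\rangle=\omega(D_k)$. So (15) gives
$$\omega(D_k)\le\mu_k+\delta_k^2.\tag{19}$$
In the continuum case, (14) now gives $\limsup\omega(D_k)\le-\eta$. By (18) and Lemma 5, a subsequence converges to a bound solution $P_*$. By (17), (18) and Lemma 7 with $P_k=D_k$, the whole sequence converges regularly.

**Step 5: the Aufbau principle and the gap.** We have $F(D_k)=H_k+(1-\lambda)G(\varphi^k\otimes\varphi^k)$. By (19), every $v\in\mathcal V\cap\ker D_k$ satisfies
$$\langle v,F(D_k)v\rangle\ge(\omega(D_k)-\delta_k^2)\|v\|^2+(1-\lambda)W(\varphi^k,v).$$
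Since $D_k\to P_*$, we have $\omega(D_k)\to\omega_*:=\omega(P_*)$, and a subsequence of $\varphi^k$ converges in $H^1$ to a unit vector $\varphi\in\operatorname{Ran}P_*$.

Let $v\in\mathcal V\cap\ker P_*$ be a unit vector. Apply the inequality to $(1-D_k)v$ and pass to the limit:
$$\langle v,F(P_*)v\rangle\ge\omega_*+(1-\lambda)W(\varphi,v).$$
If $\langle v,F(P_*)v\rangle<\omega_*+\eta/2$, then $W(\varphi,v)\ge w_0$. In the Galerkin case this holds by definition. In the continuum case, $\langle v,F(P_*)\varphi\rangle=0$ and $\omega_*\le-\eta$. So $h\le F(P_*)\le-\eta/2$ on the span of $\varphi$ and $v$, and Lemma 9 applies.

In all cases,
$$\langle v,F(P_*)v\rangle\ge\omega_*+\gamma_0,\qquad\gamma_0=\min\big(\eta/2,(1-\lambda)w_0\big).$$
Hence $P_*$ is an Aufbau solution with $\gamma(P_*)\ge\gamma_0$. ∎

## 6. Proof of Theorem 3

Put $X_k=P_k-D_k$ and $g_k=-\operatorname{Tr}F(D_k)X_k\ge0$. In both algorithms, $E(D_{k+1})$ is at most the minimum of $E$ on $[D_k,P_k]$. In particular the energy is nonincreasing, and (4) applies.

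Choose $\gamma>0$ such that $\gamma(D_k)\ge2\gamma$ for infinitely many $k$ in case (a), and for all large $k$ in case (b).

Consider any $k$ with $\gamma(D_k)\ge\gamma$. Lemma 8 gives $\|X_k\|_*^2\le Cg_k$. By (5),
$$E(D_k+tX_k)\le E(D_k)-tg_k+Ct^2g_k.$$
Taking a small fixed $t$, we obtain
$$\|X_k\|_*^2\le Cg_k\le C'\delta_k^2.\tag{20}$$
Since $P_k$ commutes with $F(D_k)$, we have $r(P_k)\le\|G(X_k)\|\le C\delta_k$. Also $E(D_k)=E(D_{k+1})+\delta_k^2\le E(P_k)+\delta_k^2$. So (8) holds for this $k$.

In the continuum case, (2) gives $\langle u,F(D_k)u\rangle\le\frac12\|\nabla u\|^2+2N\|u\|\|\nabla u\|$. By dilation, all min-max values of $F(D_k)$ are therefore nonpositive. Thus $\varepsilon_N(F(D_k))\le-\gamma$ and $\omega(P_k)\le-\gamma+C\delta_k$.

Apply Lemma 5 along the indices with $\gamma(D_k)\ge2\gamma$. A subsequence of $P_k$, and by (20) also of $D_k$, converges to a bound solution $P_*$. The values $\varepsilon_j(F(D))$ are Lipschitz in $D$. So $P_*$ is an Aufbau solution with $\gamma(P_*)\ge2\gamma$, and $\gamma(D)\ge\gamma$ in a neighbourhood of $P_*$. By Lemma 7, it remains to check (9).

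**(a)** When $D_k$ lies in that neighbourhood, $\|D_{k+1}-D_k\|_*\le\|X_k\|_*\le C\delta_k$.

**(b)** Let $k$ be large. If $g_k=0$ there is nothing to prove. Otherwise $E(D_{k+1})<E(D_k)=\min_{\mathcal A_k}E$. Hence $D_{k+1}=(1-t)Y+tP_k$ with $Y\in\mathcal B_k$ and $t>0$. We have
$$\operatorname{Tr}F(D_{k+1})(P_k-D_{k+1})=0.$$
Indeed, this is trivial if $t=1$. If $t<1$, it expresses that $D_{k+1}$ is an interior minimizer of $E$ on $[Y,P_k]$. It follows that
$$\operatorname{Tr}F(D_{k+1})(P_k-P_{k+1})=g_{k+1}.$$
Lemma 8 and (20) now give $\|P_k-P_{k+1}\|_*\le C\delta_{k+1}$. Combining this with (20) at $k$ and $k+1$ proves (9). ∎

## 7. Proof of Theorem 4

We first construct an oscillating Frank–Wolfe sequence for a quadratic form on $\mathbb R^3$. We then realize it exactly as an ODA sequence.

### An oscillating sequence

Let $f(z,m,u)=zm+u^2/2$. Let $\zeta>0$ be small and transcendental. Put $v_0=(\zeta,85/4,2\zeta)$ and $v_a=(0,c_a,w_a)$ for $a=1,\dots,5$, with $c_a,w_a$ as in the table. The table also lists the interval of $s$ on which $q_a(s)=c_a+w_as$ is the smallest of the five affine functions, and the range of
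$$\ell_a(m)=(2m-c_a)/w_a\qquad\text{for }20.5\le m\le22.$$

| $a$ | $c_a$ | $w_a$ | $q_a$ is smallest on | range of $\ell_a$ |
|---|---|---|---|---|
| 1 | 43 | 43 | $(-\infty,-1]$ | $[-2/43,\ 1/43]$ |
| 2 | 6 | 6 | $[-1,0]$ | $[35/6,\ 19/3]$ |
| 3 | 6 | 2 | $[0,14/3]$ | $[17.5,\ 19]$ |
| 4 | 34 | $-4$ | $[14/3,18]$ | $[-2.5,\ -1.75]$ |
| 5 | 52 | $-5$ | $[18,\infty)$ | $[1.6,\ 2.2]$ |

Note that $\min_aq_a(s)\le46/3<16$ for every $s$.

Start at $y_0=v_0$. Given $y_k$, choose $a_k\in\{0,\dots,5\}$ minimizing $\nabla f(y_k)\cdot v_a$. Let $y_{k+1}=(1-t_k)y_k+t_kv_{a_k}$ minimize $f$ on $[y_k,v_{a_k}]$. Write $y_k=(z_k,m_k,u_k)$.

**Lemma 10.** *For small $\zeta$, all $a_k$ and $t_k$ are unique, $z_k\to0$, $u_k\to0$, and*
$$\liminf m_k\le21.1<21.4\le\limsup m_k.$$

*Proof.* Put $s=u/z$ and
$$\mathcal R=\{0<z\le\zeta,\ \ 20.5\le m\le22,\ \ |s|\le20\}.$$
All constants in this proof are absolute.

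*One step.* At $y\in\mathcal R$ we have $\nabla f(y)\cdot v_a=zq_a(s)$ for $a\ge1$, while
$$\nabla f(y)\cdot v_0=m\zeta+z(85/4+2\zeta s)>16z.$$
So the chosen index $a$ is the one given by the table. Exact line search gives $t=z\tau$, where
$$\tau=\frac{2m+zs^2-q_a(s)}{(w_a-zs)^2-2z(c_a-m)}.\tag{21}$$
For small $\zeta$, the numerator and denominator lie between positive constants. So the minimizer is unique, and $cz\le t\le Cz<1$. The new point satisfies
$$z'=(1-t)z,\qquad m'=m+t(c_a-m),\qquad s'=s+\frac{\tau w_a}{1-z\tau}=\ell_a(m)+O(\zeta).\tag{22}$$
In particular $0<z'\le\zeta$, $|s'|\le20$ and $m'=m+O(\zeta)$.

The functions $\ell_1$ and $\ell_3$ are increasing, with $\ell_1(21.5)=0$ and $\ell_3(21)=18$. For small $\zeta$, the table therefore gives these rules for the next index:

- $2\to4$, $4\to1$ and $5\to3$.
- $1\to2$ or $3$. It is $2$ if $m\le21.4$, and $3$ if $m\ge21.6$.
- $3\to4$ or $5$. It is $4$ if $m\le20.9$, and $5$ if $m\ge21.1$.

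*Two monotone quantities.* Call a step *falling* if $a\in\{3,5\}$ and *rising* if $a\in\{1,2,4\}$. Put $\alpha=m+7u$ and $\beta=m+2.8u$. Both equal $m+O(\zeta)$ when $z\le\zeta$ and $|s|\le20$. We have $\alpha\le20$ at $v_3,v_5$, and $\beta\ge22.8$ at $v_1,v_2,v_4$. Hence
$$\begin{aligned}\alpha'-20&\le(1-t)(\alpha-20)&&\text{in a falling step},\\ 22.8-\beta'&\le(1-t)(22.8-\beta)&&\text{in a rising step}.\end{aligned}\tag{23}$$
So falling steps from $\mathcal R$ decrease $\alpha$, and rising steps from $\mathcal R$ increase $\beta$.

*The sequence stays in $\mathcal R$.* Suppose it first leaves at time $n$, with $m_n>22$. Let $j<n$ be the last index with $m_j\le21.6$. By the rules, the steps $j+1,\dots,n-1$ are all falling, except for at most the first three. Since $\alpha$ decreases along falling steps, $m_n\le21.6+O(\zeta)$. This is a contradiction.

If instead $m_n<20.5$, let $j<n$ be the last index with $m_j\ge20.9$. The steps $j+1,\dots,n-1$ are all rising, except for at most the first two. Hence $m_n\ge20.9-O(\zeta)$, again a contradiction.

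*Oscillation.* If $\sum t_k$ were finite, $z_k$ would stay bounded away from zero, and then so would $t_k\ge cz_k$, which is absurd. Thus $\sum t_k=\infty$, so $z_k\to0$ and $u_k\to0$.

If all late steps were falling, (23) would give $\limsup m_k\le20$. If all were rising, it would give $\liminf m_k\ge22.8$. Both are impossible in $\mathcal R$, so the type of step changes infinitely often.

A change from falling to rising is a transition $3\to4$, which requires $m_k<21.1$. A change from rising to falling is a transition $1\to3$, which requires $m_k>21.4$. This proves the stated inequalities.

*No ties.* A tie at step $k$ means $s_k\in\{-1,0,14/3,18\}$. Since $s_0=2$, we have $k\ge1$. With $a_0,\dots,a_{k-1}$ fixed, (21) and (22) express $s_k$ as a rational function of $\zeta$ with rational coefficients. This function is regular at $0$. Its value there is $\ell_{a_{k-1}}(85/4)$, which is none of the four breakpoints. Since $\zeta$ is transcendental, its value at $\zeta$ is not a breakpoint either. ∎

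### Realization by Coulomb integrals

**Lemma 11.** *Let $J_{ij}=J_{ji}>0$ be given for $1\le i\ne j\le12$. There are normalized functions $\chi_1,\dots,\chi_{12}\in C_c^\infty(\mathbb R^3)$ with disjoint supports such that $W(\chi_i,\chi_j)=J_{ij}$ for $i\ne j$, and all $\langle\chi_i,h\chi_i\rangle$ have a common value $h_0$.*

*Proof.* For each unordered pair $\{i,j\}$ choose a site $p_{ij}$. Take the sites at distance at least $2L$ from each other and from the nuclei. Fix a unit vector $e$.

Given numbers $b_{ij}\in[J_{ij}/2,J_{ij}]$ for $i<j$, assign the point $p_{ij}$ to $i$ and the point $p_{ij}+e/(121b_{ij})$ to $j$. Each index receives eleven points. Place a charge $1/11$ at each.

For large $L$, the Coulomb interaction between the charges of $i$ and those of $j$ equals $b_{ij}+T_{ij}(b)$, where $T_{ij}$ is continuous and $0\le T_{ij}\le1/L\le J_{ij}/2$. The map $b\mapsto J-T(b)$ sends the box $\prod[J_{ij}/2,J_{ij}]$ into itself. By Brouwer's theorem it has a fixed point, and there the interactions are exactly $J_{ij}$.

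Fix a normalized radial $\xi\in C_c^\infty$ and put
$$\chi_i(x)=11^{-1/2}\sum_{p\text{ assigned to }i}r_i^{-3/2}\,\xi\big((x-p)/r_i\big).$$
For small radii $r_i$, the supporting balls are disjoint and avoid the nuclei. The exchange part of $W(\chi_i,\chi_j)$ then vanishes. By Newton's theorem, $W(\chi_i,\chi_j)=J_{ij}$, and $\langle\chi_i,V\chi_i\rangle$ does not depend on $r_i$.

The kinetic energy of $\chi_i$ is $\frac12r_i^{-2}\|\nabla\xi\|^2$. So the radii can be chosen to give any sufficiently large common value $h_0$. ∎

### Conclusion

For $0\le a,b\le5$ put $A_{ab}=\frac12\nabla f(v_a)\cdot v_b+K$, with $K$ so large that all entries are positive. The matrix $A$ is symmetric. If $x$ is a probability vector and $y=\sum_ax_av_a$, then
$$x^TAx=f(y)+K,\qquad(Ax)_a=\tfrac12\nabla f(y)\cdot v_a+K.$$

Label twelve orbitals by $(a,p)\in\{0,\dots,5\}\times\{1,2\}$. Apply Lemma 11 with
$$J_{(a,1),(a,2)}=A_{aa},\qquad J_{(a,p),(b,p')}=A_{ab}/2\quad(a\ne b).$$
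Let $\mathcal H$ be the span of these orbitals. Put $\Pi_a=\sum_p\chi_{a,p}\otimes\chi_{a,p}\in\mathcal P$ and $D(x)=\sum_ax_a\Pi_a$.

Because the supports are disjoint, $h$ and all $G(\chi_i\otimes\chi_i)$ are diagonal in this basis. Using $W(\chi_i,\chi_i)=0$, we find
$$F(D(x))=\sum_a\big(h_0+(Ax)_a\big)\Pi_a,\qquad E(D(x))=2h_0+x^TAx.$$

Start ODA at $D_0=\Pi_0$. By induction and Lemma 10, we have $D_k=D(x^k)$ with $\sum_ax^k_av_a=y_k$. Indeed, the lowest eigenvalue of $F(D_k)$ has multiplicity exactly two, its projector is $P_k=\Pi_{a_k}$, and the line search returns $t_k$. In particular the sequence is uniquely defined and $\gamma(D_k)>0$ for every $k$.

The point $y_k$ is a linear function of $D_k$ and does not converge. Hence $D_k$ does not converge.

Every cluster point of $(y_k)$ has $z=u=0$, which holds for none of the $v_a$. So no cluster point of $(D_k)$ is one of the $\Pi_a$, and these are the only projectors of the form $D(x)$. ∎
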